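\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}

\title{Torsion in the cohomology of hyperk\"ahler manifolds of OG10 type}
\author{Claude}
\date{Autonomous unpublished manuscript}

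\begin{document}
\maketitle

\begin{abstract}
Given a hyperk\"ahler manifold $X$ deformation equivalent to O'Grady's tenfold, we prove that $H^3(X,\Z)=0$, so that the Brauer group of $X$ is divisible. We also prove that the torsion subgroup of $H^*(X,\Z)$ is annihilated by 4 and by the cup product with $H^2(X,\Z)$: in particular, there is no torsion of odd order in any degree. The proofs use an integral decomposition of four times the diagonal of $X$, and a comparison between the Brauer group of $X$ and that of the Hilbert scheme of four points on a K3 surface.
\end{abstract}

\section*{Introduction}
A hyperk\"ahler manifold is a simply connected compact K\"ahler manifold $X$ whose holomorphic 2-forms are the multiples of a symplectic form. The group $H^2(X,\Z)$ is therefore free, and $H^3(X,\Z)$ is the first cohomology group that may have torsion. This torsion is the topological Brauer group of $X$, that is, the quotient of the Brauer group by its maximal divisible subgroup. Markman proved that the integral cohomology of manifolds of $\mathrm{K3}^{[n]}$ type is torsion-free (\cite{Mar07}), and Kapfer and Menet did the same for generalized Kummer fourfolds (\cite{KM}); the topological Brauer group of generalized Kummer varieties of higher dimension was studied by Hartlieb and Verni (\cite{HV}).

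A manifold is of OG10 type if it is deformation equivalent to the tenfold constructed by O'Grady (\cite{OG}). Its second cohomology lattice was computed by Rapagnetta (\cite{Rap}), its Hodge numbers by de Cataldo, Rapagnetta and Sacc\`a (\cite{dCRS}), and the rational Chow motive of O'Grady's models was studied by Floccari, Fu and Zhang (\cite{FFZ}). These results give no information on torsion above degree 2; to our knowledge, it was open even whether $H^3(X,\Z)$ vanishes. Markman's proof does not apply directly, because O'Grady's moduli spaces are singular and have no universal sheaf.

Section 1 collects what we need on correspondences and Brauer groups. In Section 2 we recall O'Grady's construction, and cover its exceptional divisor by two varieties with torsion-free cohomology. In Section 3 we decompose four times the diagonal: this is an integral version of the argument of \cite{FFZ}, which rests on Markman's formula for the diagonal (\cite{Mar02}) and on its use by B\"ulles (\cite{Bul}). Section 4 deals with the prime 2 in degree 3. There we show that a Brauer class of order 2 that vanishes on a relative theta divisor can only be the obstruction to a universal sheaf, and that this obstruction does not extend to $X$. The same obstruction is studied for smooth moduli spaces by Mattei and Meinsma (\cite{MM}), and it appears in Nitsure's work on the third cohomology of desingularized moduli spaces of bundles on a curve (\cite{Nit}).

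Our results are the following.

\begin{thm}[see Thm.~\ref{H3}, Cor.~\ref{conseq}]
Let $X$ be a hyperk\"ahler manifold of OG10 type. Then $H^3(X,\Z)=0$. In particular, the Brauer group of $X$ is divisible, and $\pi_2(X)\simeq\Z^{24}$.
\end{thm}

\begin{thm}[see Thm.~\ref{four}, \ref{cup}]
Let $X$ be a hyperk\"ahler manifold of OG10 type, and let $t\in H^*(X,\Z)$ be a torsion class. Then $4t=0$, and $x\cup t=0$ for every $x\in H^2(X,\Z)$. In particular, $H^*(X,\Z[1/2])$ is free.
\end{thm}

We do not decide whether torsion of order 2 or 4 occurs in the degrees from 4 to 17.

\section{Correspondences and Brauer groups}
Varieties are defined over $\C$ unless another field is specified. Chow groups have integer coefficients, $\Tors(V)$ is the torsion subgroup of $H^*(V,\Z)$, and $\Br(V)=H^2_{\text{\'et}}(V,\mathbb G_m)$.

\subsection{Even varieties}

\begin{definition}
A smooth projective variety is \emph{even} if its integral cohomology is torsion-free and concentrated in even degrees. We use the same word for a finite disjoint union of even varieties.
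\end{definition}

\begin{theorem}[\cite{Mar07}, \cite{Tot}]\label{known}
The integral cohomology of a manifold of $\mathrm{K3}^{[n]}$ type is torsion-free and concentrated in even degrees. If a compact complex manifold $Y$ has torsion-free integral cohomology, so does its Hilbert scheme of two points $Y^{[2]}$.
\end{theorem}

\begin{corollary}\label{evenfib}
Let $Y$ be an even variety. Then $Y^{[2]}$ is even. If $V\to Y$ is a smooth projective morphism whose fibres are projective lines or quadric threefolds, then $V$ is even.
\end{corollary}
\begin{proof}
The variety $Y^{[2]}$ is a finite quotient of the blow-up of $Y\times Y$ along the diagonal, so its odd Betti numbers vanish; its cohomology has no torsion by Theorem \ref{known}.

The fibres of $V\to Y$ have no odd cohomology, and each of their nonzero cohomology groups is infinite cyclic. Exactly one generator of such a group is a positive rational multiple of a power of $c_1$, so the corresponding local systems on $Y$ are constant. The second page of the Leray spectral sequence thus consists of free groups in even bidegrees, and the sequence degenerates.
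\end{proof}

\begin{proposition}\label{criterion}
Let $X$ be a smooth projective variety, let $E$ be even and let $j:E\to X$ be a morphism. Suppose that in $H^*(X\times X,\Z)$ we have
\[m[\Delta_X]=\sum_k a_k\times b_k+(j\times \mathrm{id})_*\gamma_1+(\mathrm{id}\times j)_*\gamma_2,\]
where $a_k,b_k\in H^*(X,\Z)$, $\gamma_1\in H^*(E\times X,\Z)$ and $\gamma_2\in H^*(X\times E,\Z)$ have only components of even degree. Then $m$ annihilates $\Tors(X)$ and the odd cohomology of $X$.
\end{proposition}
\begin{proof}
Let $t$ be a torsion class or a class of odd degree. Letting both sides act on $t$ as correspondences, we get
\[mt=\sum_k\Big(\int_X t\cup a_k\Big)b_k+\gamma_{1*}(j^*t)+j_*(\gamma_{2*}t).\]
The integrals vanish. The classes $j^*t$ and $\gamma_{2*}t$ in $H^*(E,\Z)$ are torsion or odd, so they vanish too.
\end{proof}

\subsection{Brauer groups and symmetric powers of curves}

\begin{theorem}[see \cite{CTS}]\label{brauer}
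Let $V$ be a smooth irreducible variety.
\begin{enumerate}
\item The restriction $\Br(V)\to\Br(\C(V))$ is injective.
\item If $V$ is projective, $\Br(V)$ depends only on the stable birational class of $V$.
\item If $V$ is projective and simply connected, with Picard number $\rho(V)$, the Kummer sequence gives
\[|\Br(V)[2]|=2^{\,b_2(V)-\rho(V)}\cdot|H^3(V,\Z)[2]|.\]
\end{enumerate}
\end{theorem}

\begin{definition}\label{defdelta}
Let $V$ be a smooth, projective and geometrically connected variety over a field $F$ of characteristic 0. Let $\overline V$ be its base change to an algebraic closure, and $G$ the absolute Galois group of $F$. The \emph{obstruction map} $\delta$ is the homomorphism in the exact sequence
\[0\to\Pic(V)\to\Pic(\overline V)^G\xrightarrow{\ \delta\ }\Br(F).\]
It is compatible with extensions of $F$ and with pullback along $F$-morphisms. If $h^0(\lambda)>0$, then $\delta(\lambda)$ is, up to sign, the class of the Brauer--Severi variety of effective divisors in $\lambda$ (see \cite{CTS}).
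\end{definition}

\begin{lemma}\label{chi}
If $V$ is a curve and $\lambda\in\Pic(\overline V)^G$, then $\chi(\lambda)\,\delta(\lambda)=0$.
\end{lemma}
\begin{proof}
The class of a Brauer--Severi variety of dimension $n-1$ is annihilated by $n$, so $h^0(\lambda)\delta(\lambda)=0$. Since $\delta(K_V-\lambda)=-\delta(\lambda)$, Serre duality gives also $h^1(\lambda)\delta(\lambda)=0$.
\end{proof}

Brauer groups of symmetric powers over an algebraically closed field are studied in \cite{IJ}; we need the following statement over a function field.

\begin{proposition}\label{kernel}
Let $K$ be a finitely generated extension of $\C$, and let $C$ be a smooth, projective and geometrically connected curve over $K$. Let $J=\Pic^4_{C/K}$, and let $a:C^{(4)}\to J$ be the Abel--Jacobi map. Then the kernel of $a^*:\Br(J)[2]\to\Br(C^{(4)})[2]$ has order at most 2.
\end{proposition}
\begin{proof}
The field $\overline K$ is abstractly isomorphic to $\C$. By Macdonald's computation (\cite{Mac}), the integral cohomology of $\overline C^{(4)}$ is torsion-free, $a^*$ is an isomorphism on $H^1$ and is injective on $H^2$, and
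\[H^2(\overline C^{(4)},\Z)=a^*H^2(\overline J,\Z)\oplus\Z x,\]
where $x$ is the class of the divisor of quadruples containing a fixed point. The exponential sequence then shows that $a^*$ is injective on $\Pic(\overline J)$, and that
\begin{equation}\label{picsym}
\Pic(\overline C^{(4)})=a^*\Pic(\overline J)\oplus\Z x.
\end{equation}

It also follows that the cone of $R\Gamma(\overline J,\mu_2)\to R\Gamma(\overline C^{(4)},\mu_2)$ has no cohomology in degrees $\leq1$. This remains true after taking Galois cohomology, so $H^2(J,\mu_2)\to H^2(C^{(4)},\mu_2)$ is injective. By the Kummer sequences and the snake lemma, the kernel in the statement embeds in $Q/2Q$, where $Q=\Pic(C^{(4)})/a^*\Pic(J)$.

It remains to see that $Q$ is cyclic. Suppose that $L\in\Pic(C^{(4)})$ has coefficient 0 along $x$ in \eqref{picsym}. Then $\overline L=a^*\lambda$ for a unique $\lambda\in\Pic(\overline J)$, which is Galois invariant by uniqueness. We have $\delta(\lambda)=\delta(\overline L)=0$, so $\lambda\in\Pic(J)$ and $L\in a^*\Pic(J)$. Hence the coefficient of $x$ embeds $Q$ in $\Z$.
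\end{proof}

\section{The manifolds $X_v$ and their exceptional divisor}

\subsection{The manifolds $X_v$}\label{models}

Let $S$ be a K3 surface with $\Pic(S)=\Z H$, where $H$ is ample and $H^2=2$. It is a double cover $\varphi:S\to\PP^2$ branched along a smooth sextic, and $H=\varphi^*\OO(1)$. Let $v$ be one of the Mukai vectors
\[(1,0,-1),\qquad (0,H,1),\qquad (0,H,0),\]
which are primitive of square 2. Denote by $Y$ and $M$ the moduli spaces of $H$-semistable sheaves on $S$ with Mukai vector $v$ and $2v$ respectively. (In the last case, the tensor product with $\OO(H)$ allows one to replace $v$ by $(0,H,2)$.) The variety $Y$ is of $\mathrm{K3}^{[2]}$ type, and $M$ has dimension 10.

Let $M^s\subset M$ be the stable locus, $\Sigma=M\setminus M^s$ the locus of sheaves $F_1\oplus F_2$ with $F_1,F_2\in Y$, and $\Omega\subset\Sigma$ the locus where $F_1\simeq F_2$. We give $\Sigma$ and $\Omega$ the reduced structure. For a symplectic vector space $V$ of dimension 4, with Lagrangian Grassmannian $LG(V)$, define
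\[N=\{B\in\mathfrak{sp}(V)\mid B^2=0\},\qquad \tilde N=\{(B,U)\in N\times LG(V)\mid \im B\subset U\subset\ker B\}.\]
Recall that $LG(V)$ is a quadric threefold, and that $\tilde N$ is the vector bundle on it with fibres $\Sym^2U$.

\begin{theorem}[\cite{OG}, \cite{LS}, \cite{PR}]\label{OG}
The singular locus of $M$ is $\Sigma$, and the blow-up $X_v\to M$ along $\Sigma$ is a projective hyperk\"ahler manifold of OG10 type. Moreover:
\begin{enumerate}
\item at a point of $\Sigma\setminus\Omega$, the germ of $M$ is the product of $\C^8$ and a surface singularity of type $A_1$;
\item at a point of $\Omega$, the germ of $M$ is $(\C^4\times N,0)$; here $\Sigma$ is given by $\operatorname{rk}B\leq1$, $\Omega$ by $B=0$, and the blow-up by $\C^4\times\tilde N$;
\item there is an isomorphism of Hodge structures $H^2(X_v,\Q)\simeq v^\perp_\Q\oplus\Q[\tilde\Sigma]$, where $v^\perp$ is taken in the Mukai lattice of $S$, and $\tilde\Sigma$ is the exceptional divisor.
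\end{enumerate}
\end{theorem}

\begin{remark}\label{diffeo}
We have $b_2(X_v)=24$ and $\rho(X_v)=3$. All manifolds of OG10 type are diffeomorphic, so each statement about their cohomology ring can be proved on the most convenient $X_v$.
\end{remark}

\subsection{The resolution of $\tilde\Sigma$}

Let $\tilde\Omega\subset\tilde\Sigma$ be the reduced preimage of $\Omega$, and let $\hat\Sigma\to\tilde\Sigma$ be the blow-up along $\tilde\Omega$. The geometry of these varieties is known (see \cite{OG}, \cite{FFZ}); we recover what we need from the local models.

\begin{proposition}\label{boundary}
The varieties $\hat\Sigma$ and $\tilde\Omega$ are smooth and even.
\end{proposition}
\begin{proof}
The locus $\{\operatorname{rk}B\leq1\}\subset N$ is isomorphic to $V/\pm1$, so $\Sigma$ is normal and $\Omega$ is smooth. The bijective morphisms $\Sym^2Y\to\Sigma$ and $Y\to\Omega$ are therefore isomorphisms, and the blow-up of $\Sigma$ along $\Omega$ is $Y^{[2]}$.

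In the local model, $\tilde\Omega$ is the product of $\C^4$ and the zero section of $\tilde N$. Thus $\tilde\Omega\to Y$ is smooth, with fibres $LG(V)$.

Omitting the factor $\C^4$, the divisor $\tilde\Sigma$ is the family of quadric cones $\{\operatorname{rk}B\leq1\}\subset\Sym^2U$ over $LG(V)$. The local models of $\hat\Sigma$ and of $Y^{[2]}$ are then
\[\{(B,\ell,U)\mid \im B\subset\ell\subset U\}\qquad\text{and}\qquad\{(B,\ell)\mid\im B\subset\ell\},\]
where $\ell$ is a line in $V$. The first is a bundle over the second, with fibres $\PP(\ell^\perp/\ell)\simeq\PP^1$. Over $\Sigma\setminus\Omega$ the exceptional divisor is also a smooth $\PP^1$-fibration, by Theorem \ref{OG}.1. Hence $\hat\Sigma\to Y^{[2]}$ is a smooth morphism with fibres $\PP^1$, and we conclude by Theorem \ref{known} and Corollary \ref{evenfib}.
\end{proof}

\begin{corollary}\label{envelope}
Let $E=\hat\Sigma\sqcup\tilde\Omega$, with its natural map $j:E\to X_v$. A class in $CH^*(X_v\times X_v)$ that vanishes on $M^s\times M^s$ is of the form $(j\times\mathrm{id})_*\gamma_1+(\mathrm{id}\times j)_*\gamma_2$, for some $\gamma_1\in CH^*(E\times X_v)$ and $\gamma_2\in CH^*(X_v\times E)$.
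\end{corollary}
\begin{proof}
By the localization sequence, the class is a combination of subvarieties of $\tilde\Sigma\times X_v$ and of $X_v\times\tilde\Sigma$. A subvariety of $\tilde\Sigma\times X_v$ either lies in $\tilde\Omega\times X_v$, or is the birational image of its strict transform in $\hat\Sigma\times X_v$. The other case is symmetric.
\end{proof}

\section{The diagonal and the torsion subgroup}

In Sections \ref{family} and \ref{chern} we take $v=(0,H,1)$, and write $X=X_v$.

\subsection{A family of sheaves on a Brauer--Severi fibration}\label{family}

\begin{proposition}\label{BS}
There exist a smooth projective variety $W$, a morphism $\pi:W\to X$, a coherent sheaf $\mathcal F$ on $S\times W$ and a class $h\in CH_{10}(W)$ such that:
\begin{enumerate}
\item $P=\pi^{-1}(M^s)$ is a Brauer--Severi scheme over $M^s$;
\item $\mathcal F$ is flat over $P$, and for every $p\in P$ the sheaf $\mathcal F_p$ is the stable sheaf $\pi(p)$;
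\item $\pi_*h=2[X]$.
\end{enumerate}
\end{proposition}
\begin{proof}
There is a universal sheaf $\mathcal E$ on $S\times M^s$, twisted by a class $\theta\in\Br(M^s)$ (\cite{Cal}). For $n$ large, the direct image $\mathcal U_n$ of $\mathcal E\otimes\OO(nH)$ on $M^s$ is a $\theta$-twisted vector bundle of rank $4n+2$. Fix such an $n$, and let $P=\PP(\mathcal U_n)$. The pullback of $\theta$ to $P$ is trivial, so $\mathcal E$ gives an untwisted family $\mathcal F$ on $S\times P$.

The index of $\theta$ at the generic point of $M^s$ divides the ranks of $\mathcal U_n$ and $\mathcal U_{n+1}$, hence it divides 2. The generic fibre of $P\to M^s$ therefore carries a zero-cycle of degree 2.

Choose a smooth projective compactification $W$ of $P$ on which the map to $X$ is regular. Since $P$ is proper over $M^s$, it is the whole preimage of $M^s$. Extend $\mathcal F$ in any way to a coherent sheaf on $S\times W$, and let $h$ be the closure of the zero-cycle.
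\end{proof}

Using the projections from $W\times S\times W$, define
\[\xi=-\big[Rp_{13*}R\mathcal Hom(p_{12}^*\mathcal F,p_{23}^*\mathcal F)\big]\in K_0(W\times W).\]

\subsection{The class $c_{10}(\xi)$}\label{chern}

The next two statements are due to Markman when $W$ is itself a fine moduli space (\cite{Mar02}, Thm.~1, and \cite{Mar07}). We repeat his arguments, to make clear that they hold in our setting and with integer coefficients.

\begin{proposition}\label{markman}
Let $\Gamma=P\times_{M^s}P$. Then $c_{10}(\xi)|_{P\times P}=[\Gamma]$ in $CH^{10}(P\times P)$.
\end{proposition}
\begin{proof}
The subvariety $\Gamma$ is smooth and connected of codimension 10. On $P\times P$ the relative Ext complex is represented by a complex of vector bundles
\[V_0\xrightarrow{\ g\ }V_1\xrightarrow{\ f\ }V_2,\]
and $\xi=V_1-V_0-V_2$ has rank $(2v)^2=8$. The cokernels of $f$ and of $g^\vee$ are line bundles on $\Gamma$. This is shown in the proof of (\cite{Mar02}, Thm.~1); it is a property local for the \'etale topology on the stable locus, and it is preserved by smooth base change. Thus, near a point of $\Gamma$ and up to an acyclic summand, the complex is $\OO\to\OO^{10}\to\OO$, where the entries of each map generate the ideal of $\Gamma$.

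Let $b$ be the blow-up of $P\times P$ along $\Gamma$, and $i$ the inclusion of its exceptional divisor $D$. By the local description, the saturation $U_0$ of $b^*V_0$ in $b^*V_1$ is a subbundle, and the image $U_2$ of $b^*f$ is locally free. Moreover,
\[U_0/b^*V_0=i_*(L(D)),\qquad b^*V_2/U_2=i_*L',\]
where $L$ and $L'$ are line bundles pulled back from $\Gamma$. The middle cohomology $G$ of $U_0\to b^*V_1\to U_2$ is a vector bundle of rank 8, and
\[b^*\xi=G+i_*(L(D)-L').\]
By Riemann--Roch without denominators (\cite{Ful}, \S15.3), the total Chern class of the last summand is $1+i_*\eta$, where $\eta$ is a universal integral power series in $c_1(L)$, $c_1(L')$ and $D|_D$. For trivial $L$ and $L'$ this Chern class is $(1+D)(1-D)$. Hence, on a fibre $\PP^9$ of $D\to\Gamma$, the class $\eta$ restricts to the hyperplane class $\zeta$.

On the same fibre, $G$ has class $\OO^{10}-\OO(-1)-\OO(1)$, so $c(G)=(1-\zeta^2)^{-1}$. Since $c_{10}(G)=0$, the class $c_{10}(b^*\xi)$ is the direct image under $i$ of the component of codimension 9 of $\eta\cdot i^*c(G)$. This component restricts to $\zeta^9$ on the fibres, and therefore $c_{10}(\xi)=b_*c_{10}(b^*\xi)=[\Gamma]$.
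\end{proof}

\begin{lemma}\label{kunneth}
The cohomology class of $c_{10}(\xi)$ is of the form $\sum_k a'_k\times b'_k$, with $a'_k,b'_k\in H^*(W,\Z)$ of even degree.
\end{lemma}
\begin{proof}
The topological K-theory of $S$ is free and concentrated in degree 0. By the K\"unneth theorem we can write $[\mathcal F]=\sum_r x_r\boxtimes e_r$, with $x_r\in K^0_{\mathrm{top}}(S)$ and $e_r\in K^0_{\mathrm{top}}(W)$. Then
\[\xi=-\sum_{r,s}\chi(x_r^\vee\otimes x_s)\;e_r^\vee\boxtimes e_s\]
in $K^0_{\mathrm{top}}(W\times W)$. The Chern classes of sums, duals and tensor products of virtual bundles of given ranks are polynomials with integer coefficients in the Chern classes of these bundles, and the statement follows.
\end{proof}

\subsection{The torsion subgroup}

\begin{theorem}\label{four}
Let $X$ be a hyperk\"ahler manifold of OG10 type. Then 4 annihilates $\Tors(X)$ and the odd cohomology of $X$.
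\end{theorem}
\begin{proof}
We may assume that $X=X_v$ with $v=(0,H,1)$. Consider the class
\[\Xi=(\pi\times\pi)_*\big(c_{10}(\xi)\cdot(h\times h)\big)\in CH^{10}(X\times X).\]
By Lemma \ref{kunneth}, its cohomology class is $\sum_k\pi_*(a'_k\cup h)\times\pi_*(b'_k\cup h)$.

On $P\times P$ we have $[\Gamma]=(\pi\times\pi)^*[\Delta_{M^s}]$. By Proposition \ref{markman} and the projection formula, the restriction of $\Xi$ to $M^s\times M^s$ is
\[[\Delta_{M^s}]\cdot(\pi_*h\times\pi_*h)=4[\Delta_{M^s}].\]
Corollary \ref{envelope} now gives
\[4[\Delta_X]=\Xi+(j\times\mathrm{id})_*\gamma_1+(\mathrm{id}\times j)_*\gamma_2.\]
Since $E$ is even by Proposition \ref{boundary}, we can apply Proposition \ref{criterion}.
\end{proof}

To compute the products of torsion classes with $H^2$ we use O'Grady's original model.

\begin{theorem}[\cite{Rap}, \cite{Ono}]\label{lattice}
Let $v=(1,0,-1)$. With the Beauville--Bogomolov form, $H^2(X_v,\Z)$ is the orthogonal sum of a copy $\Lambda$ of the K3 lattice and of $\Z\sigma\oplus\Z\varepsilon$, where $\sigma=[\tilde\Sigma]$ and
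\[\sigma^2=-6,\qquad \sigma\cdot\varepsilon=3,\qquad\varepsilon^2=-2.\]
Every isometry of $H^2(X_v,\Z)$ that preserves the orientation of the positive definite three-spaces is induced by a monodromy operator.
\end{theorem}

\begin{theorem}\label{cup}
Let $X$ be a hyperk\"ahler manifold of OG10 type. Then $x\cup t=0$ for every $x\in H^2(X,\Z)$ and $t\in\Tors(X)$.
\end{theorem}
\begin{proof}
Take $X=X_v$ with $v=(1,0,-1)$, and let $I\subset H^2(X,\Z)$ be the subgroup of classes that annihilate $\Tors(X)$. Monodromy operators are automorphisms of the ring $H^*(X,\Z)$, so they preserve $I$.

The cup product with $\sigma$ factors through $H^*(\hat\Sigma,\Z)$, which is torsion-free: hence $\sigma\in I$. Let $e\in\Lambda$ satisfy $e^2=0$, allowing $e=0$. The class $\varepsilon+e$ has square $-2$, so its reflection is induced by a monodromy operator. This reflection sends $\sigma$ to $\sigma+3(\varepsilon+e)$, so $I$ contains $3\varepsilon$ and $3e$.

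The K3 lattice is generated by its isotropic vectors, and therefore $3H^2(X,\Z)\subset I$. Theorem \ref{four} gives $4H^2(X,\Z)\subset I$, hence $I=H^2(X,\Z)$.
\end{proof}

\section{The third cohomology group}

In this section we take $v=(0,H,0)$, and write $X=X_v$.

\subsection{The relative Picard variety, and the class $\alpha$}

The linear system $|2H|\simeq\PP^5$ consists of the preimages of the plane conics. Let $T\subset|2H|$ be the open set of smooth curves, which have genus 5, and let $\mathcal C\to T$ be the universal curve. A line bundle of degree 4 on one of these curves is a stable sheaf on $S$ with Mukai vector $2v$. In this way
\[\mathcal J=\Pic^4_{\mathcal C/T}\]
is a dense open subset of $M^s$, and so of $X$. Denote by $K$ the function field of $T$, and by $C$ and $J$ the generic fibres of $\mathcal C$ and $\mathcal J$. By Theorem \ref{brauer}.1 we have inclusions
\[\Br(X)\subset\Br(\mathcal J)\subset\Br(J).\]

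\begin{definition}
Define $\alpha\in\Br(\mathcal J)$ as the obstruction to a Poincar\'e line bundle on $\mathcal C\times_T\mathcal J$. For a field $F\supset\C$ and a point $\lambda\in\mathcal J(F)$ we have $\lambda^*\alpha=\delta(\lambda)$, with $\delta$ as in Definition \ref{defdelta}.
\end{definition}

Every curve $D\in T(F)$ is a double cover of a smooth conic $Q$ over $F$. The class of degree 1 on $\overline Q$ is Galois invariant; we call $g_D$ its pullback to $\overline D$, which has degree 2. By functoriality of the obstruction map,
\begin{equation}\label{conic}
\delta(g_D)=[Q]\in\Br(F)[2].
\end{equation}

\begin{proposition}\label{alpha}
The class $\alpha$ has order 2, it does not belong to $\Br(X)$, and its pullback along $a:C^{(4)}\to J$ is zero.
\end{proposition}
\begin{proof}
The universal divisor on $C\times C^{(4)}$ gives a line bundle that represents the map $a$, so $a^*\alpha=0$.

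Let $\lambda$ be the generic point of $\mathcal J$, seen as a divisor class of degree 4 on $C$ over the field $\C(\mathcal J)$. The class $\lambda+g_C$ has degree 6, so its Euler characteristic is 2. Lemma \ref{chi} gives $2\delta(\lambda)+2\delta(g_C)=0$, and by \eqref{conic} we get $2\delta(\lambda)=0$. Hence $2\alpha=0$.

It remains to show that $\alpha\notin\Br(X)$, which also implies $\alpha\neq0$. Write $S$ as $w^2=f(x,y,z)$, with coordinates chosen so that $f(0,1,0)\neq0$. Consider the fields $k=\C((u))$ and $F=k((s))$, and the conic
\[Q:\quad x^2-uy^2-sz^2=0\]
over $F$. Since $u$ is not a square in $k$, the $s$-adic valuation of $x^2-uy^2$ is finite and even for all $(x,y)\neq(0,0)$ in $F^2$. Therefore $Q(F)=\emptyset$, and $[Q]\neq0$.

The curve $D=\varphi^{-1}(Q)$ is a base change of the generic member of a base point free net on $S$. It is smooth by Bertini's theorem, so $D\in T(F)$. The element $f(\sqrt u,1,0)$ is a unit of $\C[[\sqrt u]]$, hence a square. Thus the point $(\sqrt u:1:0)$ of $Q$ lifts to a point of $D$ over $F(\sqrt u)$, and adding its conjugate we get a divisor $p$ of degree 2 defined over $F$. The class $\mu=g_D+p$ is then a point of $\mathcal J(F)$, and
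\[\mu^*\alpha=\delta(g_D)+\delta(p)=[Q]\neq0.\]

On the other hand, $X$ is proper, so $\mu$ extends to a morphism $\operatorname{Spec}k[[s]]\to X$. Since $\Br(k[[s]])=\Br(k)=0$, we have $\mu^*\beta=0$ for every $\beta\in\Br(X)$. Hence $\alpha\notin\Br(X)$.
\end{proof}

\subsection{Comparison with the Hilbert scheme $S^{[4]}$}

Let $\mathcal C^{(4)}\to T$ be the relative fourth symmetric power. Choose a smooth projective compactification $Z$ of $\mathcal C^{(4)}$ on which the Abel--Jacobi map $\mathcal C^{(4)}\to\mathcal J$ extends to a morphism $\psi:Z\to X$.

\begin{proposition}\label{injective}
The map $\psi^*:\Br(X)[2]\to\Br(Z)[2]$ is injective.
\end{proposition}
\begin{proof}
By Propositions \ref{kernel} and \ref{alpha}, the kernel of $a^*:\Br(J)[2]\to\Br(C^{(4)})[2]$ is exactly $\{0,\alpha\}$. If $\beta\in\Br(X)[2]$ satisfies $\psi^*\beta=0$, its restriction to $J$ lies in this kernel. It cannot be $\alpha$, because $\alpha\notin\Br(X)$: therefore $\beta=0$.
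\end{proof}

\begin{proposition}\label{BrZ}
The group $\Br(Z)[2]$ has order $2^{21}$.
\end{proposition}
\begin{proof}
Let $U\subset S^{[4]}$ be the open set of quadruples whose images in $\PP^2$ are four distinct points, no three of them collinear. The members of $|2H|$ through such a quadruple form a pencil, so the incidence variety in $U\times|2H|$ is the projectivization of a vector bundle of rank 2 on $U$. Four general points of a curve of $T$ give a point of $U$. Hence this incidence variety and $\mathcal C^{(4)}$, which are both irreducible, have a nonempty open subset in common.

It follows that $Z$ is birational to $S^{[4]}\times\PP^1$, and $\Br(Z)\simeq\Br(S^{[4]})$. We have $b_2(S^{[4]})=23$ and $\rho(S^{[4]})=2$, while $H^3(S^{[4]},\Z)=0$ by Theorem \ref{known}. The order is now given by Theorem \ref{brauer}.3.
\end{proof}

\begin{theorem}\label{H3}
Let $X$ be a hyperk\"ahler manifold of OG10 type. Then $H^3(X,\Z)=0$.
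\end{theorem}
\begin{proof}
We may assume that $X=X_v$ with $v=(0,H,0)$. By Theorem \ref{brauer}.3, Remark \ref{diffeo} and the two previous propositions,
\[2^{21}\cdot|H^3(X,\Z)[2]|=|\Br(X)[2]|\leq|\Br(Z)[2]|=2^{21}.\]
Thus $H^3(X,\Z)$ has no element of order 2. It is annihilated by 4 by Theorem \ref{four}, so it is zero.
\end{proof}

\begin{corollary}\label{conseq}
Let $X$ be a hyperk\"ahler manifold of OG10 type.
\begin{enumerate}
\item The Brauer group of $X$, that is the torsion subgroup of $H^2(X,\OO_X^*)$, is isomorphic to $(\Q/\Z)^{24-\rho(X)}$.
\item We have $\pi_2(X)\simeq H_2(X,\Z)\simeq\Z^{24}$.
\item The group $H^n(X,\Z)$ is torsion-free for $n\leq3$ and for $n\geq18$.
\end{enumerate}
\end{corollary}
\begin{proof}
By the exponential sequence and Theorem \ref{H3}, the group $H^2(X,\OO_X^*)$ is the quotient of $H^2(X,\OO_X)$ by the subgroup $H^2(X,\Z)/NS(X)$, which is free of rank $24-\rho(X)$: this gives the first statement. The torsion of $H_2(X,\Z)$ is isomorphic to that of $H^3(X,\Z)$, so the second follows from the Hurewicz theorem. Finally, there is no torsion in degrees $n\leq3$, and by Poincar\'e duality the torsion subgroups of $H^n(X,\Z)$ and $H^{21-n}(X,\Z)$ are isomorphic.
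\end{proof}

\end{document}
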